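# Cacti and centres of mass: a short proof of the Kaufmann–Zhang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufmann and Zhang proved that the space of normalized spineless cacti with $n$ lobes is a union of $n!$ permutahedra, and that the resulting map from Milgram's model is a homotopy equivalence with an explicit inverse. We give a short elementary proof. A cactus is sent to the permutahedron by listing the centres of mass of its lobes. The homotopy inverse and both homotopies then come from one formula: dilate, and take the nearest point of the permutahedron. The same formula gives explicit homotopy equivalences with the configuration space of the plane.

## 1. Introduction

Fix $n\ge1$ and regard $S_n$ as the set of linear orders on $[n]=\{1,\dots,n\}$. Let $P\subset\mathbb R^n$ be the permutahedron. Let $F$ be Milgram's model [M], a quotient of $S_n\times P$, and let $C=Cact^1(n)$ be the complex of normalized spineless cacti [K]. For $\sigma\in S_n$, let $C_\sigma\subset C$ consist of the cacti whose partial order on lobes is compatible with $\sigma$. Section 2 recalls the definitions.

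### Previous results

Kaufmann and Zhang proved the following [KZ, Theorems 3.9 and 4.3, Remark 4.4].

1. Each $C_\sigma$ is piecewise linearly homeomorphic to $P$, with each cell realized as the convex hull of its vertices. Thus $C$ is also a quotient of $S_n\times P$, and the identity induces a map $q\colon F\to C$.
2. The map $q$ is a homotopy equivalence. More precisely, an explicit homotopy of $S_n\times P$ starts at the identity, descends to both $F$ and $C$, and ends at a map inducing a homotopy inverse $C\to F$.

Theirs is the only proof of the full statement that I know. For (1), it glues PL balls in shells by a nested induction. For (2), it builds an $n$-stage homotopy by recursion on $n$, using thickened cells, iterated cones over faces, and auxiliary homeomorphisms made from stereographic projections.

The homotopy type of $C$ can be determined in other ways. McClure and Smith [MS] and Kaufmann [K] use recognition principles due to Berger and Fiedorowicz, respectively. Egger and Salvatore use flow lines of meromorphic differentials (see [S2]). Koytcheff and Zhang [KoZ] construct a regular CW complex of overlapping intervals and a cellular map to $C$ with contractible fibres. On the chain level, Tourtchine [T] proved algebraically that the map induced by $q$ is a quasi-isomorphism. That $F$ is a deformation retract of the planar configuration space is proved in [Sv] and [BZ].

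### What is new

Unroll the perimeter of a cactus $A$ onto $[\frac12,n+\frac12)$, so that lobe $i$ becomes a set $A_i$ of length one. Put
$$m(A)=\Big(\int_{A_1}s\,ds,\ \dots,\ \int_{A_n}s\,ds\Big).$$
Let $\pi\colon\mathbb R^n\to P$ be the Euclidean nearest-point projection.

**Theorem 1.**

**(a)** *For each $\sigma$, the map $m\colon C_\sigma\to P$ is a homeomorphism that is affine on every cell. The inverses $c_\sigma$ define a quotient map*
$$q\colon F\to C,\qquad q[\sigma,y]=c_\sigma(y),$$
*which is the map of Kaufmann and Zhang.*

**(b)** *The homotopy*
$$H_t(y)=\pi(ty),\qquad t\ge1,$$
*applied in each copy of $P$, starts at the identity and descends to both $F$ and $C$. The formula*
$$h(A)=[\sigma,\ \pi(n\,m(A))],\qquad A\in C_\sigma,$$
*defines a continuous map $h\colon C\to F$. Both $hq$ and $qh$ are induced by $H_n$, so $h$ is a homotopy inverse of $q$. The maps $q$ and $h$ and both homotopies are $S_n$-equivariant.*

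This gives (1) and (2) in full. The contribution is the closed formulas and their proof, which consists of four short lemmas about intervals on a line. The formulas involve no auxiliary choices, and the proof needs no PL topology, nerve theorem, Whitehead theorem or recognition principle. Section 5 derives the comparison with configuration space by the same method, whereas [KZ] quotes it from [BZ]. As in [KZ], these results concern the spaces in each arity; the maps are not claimed to be maps of operads.

Several ingredients come from other subjects. The coordinates of $m$ are the *mean busy times* of scheduling theory [GQSSW]. Lemma 3 is the Lebesgue-measure case of the *shadow of an atom* of Beiglböck and Juillet [BJ, Example 4.7]. Up to conventions, $\pi(ty)$ is the *soft rank* of [BTBD], where the block structure of $\pi$ is described through isotonic regression. We prove everything we need about these objects.

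## 2. Definitions

### The permutahedron and Milgram's model

For $\rho\in S_n$, let $v_\rho\in\mathbb R^n$ be the vector whose $i$th coordinate is the rank of $i$ in $\rho$. Then $P=\operatorname{conv}\{v_\rho\}$.

The faces of $P$ are indexed by ordered partitions $L=L_1|\cdots|L_r$ of $[n]$. The face $P_L$ is the convex hull of those $v_\rho$ for which $\rho$ lists $L_1$ first, then $L_2$, and so on. The rearrangement inequality gives:

**(R)** If $w\in\mathbb R^n$ is constant on each block of $L$ and increases from block to block, then every point of $P_L$ maximizes $\langle w,\cdot\rangle$ on $P$.

We use two standard properties of projection onto a closed convex set. The map $\pi$ is continuous, and a point $p\in P$ equals $\pi(x)$ if and only if it maximizes $\langle x-p,\cdot\rangle$ on $P$.

Milgram's model $F$ is obtained from $S_n\times P$ by identifying $(\sigma,y)$ with $(\nu,y)$ whenever $y$ lies in a face $P_L$ such that $\sigma$ and $\nu$ agree on each block of $L$. We write $[\sigma,y]$ for the class of $(\sigma,y)$.

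### Lobes

A *lobe* is a finite union of half-open intervals $[a,b)\subset\mathbb R$ of total length one. Its *centre* is its centre of mass, and its *span* is its convex hull. We repeatedly use the following elementary fact.

**(E)** Let $Y\subset[a,b)$ be a finite union of half-open intervals of total length $k>0$. Its centre of mass lies in $[a+\frac k2,\,b-\frac k2]$, and equals $a+\frac k2$ only if $Y=[a,a+k)$.

A family of lobes $(A_i)_{i\in[n]}$ *splits along* $L$ if $A_i$ lies entirely to the left of $A_j$ whenever the block of $i$ precedes the block of $j$.

### Cacti

We use the standard description of cacti by their perimeters; see [S1, §4] and [KoZ, §§2.3–2.4]. A partition of $[\frac12,n+\frac12)$ into lobes $A_1,\dots,A_n$ has a *word*, obtained by reading the labels of its maximal intervals from left to right. The partition is a *cactus* if its word has no subsequence $ijij$ with $i\ne j$.

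The cacti with a given word form an open cell of the finite complex $C$. The closed cell is a product of $n$ simplices, whose barycentric coordinates are the lengths of the intervals. Setting a length to zero deletes the corresponding letter. The vertices are the words without repeated letters, that is, the orders $\rho\in S_n$.

For a cactus $A$, write $i\prec j$ if $i\ne j$ and the word has a subsequence $iji$. Let $J_i$ be the span of $A_i$. If $i\prec j$, then $A_j\subset J_i$, because $ijij$ and $jiji$ are forbidden. If two spans meet, then one contains the left endpoint of the other, so their labels are comparable. Thus $\prec$ is the partial order given by reverse inclusion of spans, and incomparable labels have disjoint spans. By (E),
$$|m_i(A)-m_j(A)|\ge1\quad\text{if $i$ and $j$ are incomparable.}\tag{1}$$

The set $C_\sigma$ consists of the cacti for which $i\prec j$ implies $i<_\sigma j$. It is a subcomplex, since deleting letters creates no new subsequences. The $C_\sigma$ cover $C$, since every partial order has a linear extension.

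In [KZ] the cells are indexed by planar black-and-white trees. To obtain the word, walk around the tree and record the label at each angle of a white vertex. Conversely, cut a word into its maximal spans. Each has the form $i\,w_1\,i\cdots i\,w_k\,i$ and gives a white vertex $i$ with $k$ black children, which carry the trees of $w_1,\dots,w_k$. Under this bijection, collapsing an angle deletes a letter, and $i\prec j$ means that $j$ lies above $i$. So $C$ and $C_\sigma$ are the complexes of [KZ].

## 3. The permutahedral cover

**Lemma 2.** *The map $m$ is affine on each closed cell and sends the vertex $\rho$ to $v_\rho$. In particular, it is a continuous map $C\to P$. Moreover, $m(A)\in P_L$ if and only if $A$ splits along $L$.*

*Proof.* For $i\ne j$, let $p_{ij}$ be the area of $\{(s,s')\in A_i\times A_j:s<s'\}$, so that $p_{ij}+p_{ji}=1$. Integrating the identity $s=\frac12+\sum_j|A_j\cap(-\infty,s)|$ over $A_i$ gives
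$$m_i(A)=1+\sum_{j\ne i}p_{ji}.$$
Fix a word and two labels $i,j$. After possibly exchanging their names, the subword on these labels is $i^aj^bi^c$, with $c=0$ allowed. Throughout the closed cell, $p_{ij}$ is the total length of the first $a$ intervals labelled $i$. Hence $p_{ij}$ and $p_{ji}$ are affine, and so is $m$. At the vertex $\rho$, the lobe of rank $k$ is $[k-\frac12,k+\frac12)$, so $m(\rho)=v_\rho$.

If $A$ splits along $L$, then so does every vertex of the cell of its word, and therefore $m(A)\in P_L$. Conversely, suppose $m(A)\in P_L$. Let $K=L_1\cup\dots\cup L_a$ and $k=|K|$. Then $\sum_{i\in K}m_i(A)=1+\dots+k$, so $\bigcup_{i\in K}A_i$ has centre of mass $\frac12+\frac k2$. By (E), this union is $[\frac12,k+\frac12)$. This holds for every $a$, so $A$ splits along $L$. ∎

To invert $m$, we allow gaps between lobes. A *$\sigma$-layout* is a family $B=(B_i)_{i\in[n]}$ of disjoint lobes anywhere in $\mathbb R$ such that
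$$\operatorname{conv}B_i\subset\bigcup_{j\ge_\sigma i}B_j\qquad\text{for all }i.\tag{2}$$
For a partition of an interval, (2) says that a subsequence $iji$ forces $i<_\sigma j$, and this also excludes $ijij$. So $C_\sigma$ is exactly the set of $\sigma$-layouts with union $[\frac12,n+\frac12)$.

**Lemma 3 (placing lobes).** *Let $U$ be a finite union of bounded half-open intervals and let $\xi\in\mathbb R$. There is exactly one lobe $Y$ with centre $\xi$ that is disjoint from $U$ and satisfies $\operatorname{conv}Y\subset Y\cup U$. Consequently, for every $\sigma$ and every $x\in\mathbb R^n$, there is exactly one $\sigma$-layout with centres $x$.*

*Proof.* Concatenating the components of $\mathbb R\setminus U$ gives an increasing, length-preserving bijection $g\colon\mathbb R\to\mathbb R\setminus U$. The lobes $Y$ disjoint from $U$ with $\operatorname{conv}Y\subset Y\cup U$ are precisely the sets $g([u,u+1))$, $u\in\mathbb R$. The centre $\int_u^{u+1}g(s)\,ds$ is continuous and strictly increasing in $u$, and tends to $\pm\infty$ as $u\to\pm\infty$. It therefore equals $\xi$ exactly once.

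For the last assertion, place the lobes in decreasing $\sigma$-order, taking $U$ to be the union of those already placed. ∎

Let $B$ be a $\sigma$-layout. By (2), each lobe lies in a single connected component of $\bigcup_iB_i$. Translate these components, keeping their order, so that they fill $[\frac12,n+\frac12)$. This preserves (2), so it produces a cactus $\overline B\in C_\sigma$. The operation $B\mapsto\overline B$ does not refer to $\sigma$.

**Lemma 4 (closing the gaps).** *If $B$ is a $\sigma$-layout with centres $x$, then $m(\overline B)=\pi(x)$. Moreover,*
$$[\sigma,\pi(x)]=[\nu,\pi(x)]\quad\text{if $\sigma$ and $\nu$ agree on all pairs $i,j$ with }|x_i-x_j|<n.\tag{3}$$

*Proof.* Let $L_1|\cdots|L_r$ be the label sets of the components, from left to right, and put $p=m(\overline B)$. The cactus $\overline B$ splits along $L$, so $p\in P_L$ by Lemma 2. The vector $x-p$ is constant on each block, and it increases from one block to the next by the length of the gap between them. By (R), $p$ maximizes $\langle x-p,\cdot\rangle$ on $P$. Hence $p=\pi(x)$.

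Each component is a half-open interval of length at most $n$. So labels $i,j$ in the same block satisfy $|x_i-x_j|<n$. Under the hypothesis of (3), $\sigma$ and $\nu$ therefore agree on each block of $L$. Since $\pi(x)\in P_L$, this proves (3). ∎

**Proof of Theorem 1(a).** The map $m\colon C_\sigma\to P$ is injective by Lemma 3. Given $y\in P$, let $B$ be the $\sigma$-layout with centres $y$. Then $m(\overline B)=\pi(y)=y$, so $m$ is surjective. It is affine on cells by Lemma 2, and it is a homeomorphism because $C_\sigma$ is compact.

Suppose that $y\in P_L$ and that $\sigma,\nu$ agree on the blocks of $L$. By Lemma 2, $c_\sigma(y)$ splits along $L$, so comparable labels lie in the same block. Hence $c_\sigma(y)\in C_\nu$, which means that $c_\sigma(y)=c_\nu(y)$. Thus $q$ is well defined. It is a continuous surjection from a compact space to a Hausdorff space, and hence a quotient map.

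Finally, $m$ carries each cell onto the convex hull of the points $v_\rho$ given by its vertices. We have $c_\sigma(y)=c_\nu(y)$ exactly when $y$ lies in the image of a cell common to $C_\sigma$ and $C_\nu$. These are the subdivision and the gluing relation of [KZ], so $q$ is their map $\overline 1_n$. ∎

## 4. The homotopy inverse

A cactus may lie in several of the $C_\sigma$. The next lemma shows that dilating its centres has the same effect in all of them.

**Lemma 5 (dilation).** *Let $A$ be a cactus with centres $y$ and spans $J_i$, and let $t\ge1$. There is a family $B$ of lobes with centres $ty$ such that $B_i\subset tJ_i$ for all $i$, and such that $B$ is a $\sigma$-layout for every $\sigma$ with $A\in C_\sigma$.*

*Proof.* Work downwards in the partial order $\prec$ of $A$. Define $B_i$ by Lemma 3, with centre $ty_i$ and $U=\bigcup_{j\succ i}B_j$. Then lobes with distinct comparable labels are disjoint, and
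$$\operatorname{conv}B_i\subset W_i:=\bigcup_{j\succeq i}B_j.\tag{4}$$

We prove $B_i\subset tJ_i$, assuming this inclusion for all $j\succ i$. The lobes making up $W_i$ are pairwise disjoint, because two with incomparable labels $j,l\succ i$ lie in the disjoint intervals $tJ_j$ and $tJ_l$. By (4), each of these lobes lies in a single component of $W_i$.

Let $K$ be the label set of the component containing $B_i$. Put $k=|K|$ and $\mu=\frac1k\sum_{j\in K}y_j$. This component has length $k$ and centre $t\mu$, so it is
$$[\,t\mu-\tfrac k2,\ t\mu+\tfrac k2\,).$$
Write $J_i=[a,b)$. The set $\bigcup_{j\in K}A_j\subset J_i$ has length $k$ and centre of mass $\mu$. By (E), $a+\frac k2\le\mu\le b-\frac k2$. Since $t\ge1$, we get
$$ta\le t\mu-\tfrac k2\qquad\text{and}\qquad t\mu+\tfrac k2\le tb.$$
Hence $B_i\subset tJ_i$, completing the induction.

It follows that all lobes with incomparable labels are disjoint. Finally, (4) implies (2) for every $\sigma$ extending $\prec$. ∎

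**Proof of Theorem 1(b).** The map $H$ is continuous and $H_1$ is the identity of $P$. Fix $\sigma$, $y\in P$ and $t\ge1$. Let $A=c_\sigma(y)$, and take $B$ from Lemma 5. By Lemma 4,
$$m(\overline B)=H_t(y).$$

*The homotopy descends to $F$.* If $y\in P_L$, then $A$ splits along $L$. Since $B_i\subset tJ_i$, so do $B$ and $\overline B$. Hence $H_t(y)\in P_L$. Thus $H_t$ maps each face into itself and respects the identifications defining $F$.

*The homotopy descends to $C$.* Suppose that also $A=c_\nu(y)$. Then $B$ is both a $\sigma$-layout and a $\nu$-layout. Hence $\overline B\in C_\sigma\cap C_\nu$, and
$$c_\sigma(H_t(y))=\overline B=c_\nu(H_t(y)).$$

*The map $h$ is well defined.* Suppose again that $A=c_\nu(y)$. If $|ny_i-ny_j|<n$, then $i$ and $j$ are comparable in $A$ by (1), so $\sigma$ and $\nu$ agree on them. By (3),
$$[\sigma,\pi(ny)]=[\nu,\pi(ny)].$$

The projections of $S_n\times P$ onto $F$ and $C$ are quotient maps, and they remain so after taking the product with the locally compact space $[1,\infty)$. So $h$ and the two induced homotopies are continuous. By definition,
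$$hq[\sigma,y]=[\sigma,H_n(y)],\qquad qh(c_\sigma(y))=c_\sigma(H_n(y)).$$
Therefore $(H_t)_{1\le t\le n}$ gives both $\mathrm{id}_F\simeq hq$ and $\mathrm{id}_C\simeq qh$. All the formulas commute with relabelling. ∎

After the substitution $t=1+(n-1)s$, the identity $H_1=\mathrm{id}$ and the three italicized statements are conditions $(*1)$, $(*2)$, $(*3a)$ and $(*3b)$ of [KZ, Remark 4.4].

The chain-level statement [KZ, Proposition 4.2] follows as well. By Lemma 2, $c_\sigma$ maps each face of $P$ homeomorphically onto a subcomplex. So $q$ is cellular, and it induces a chain homotopy equivalence sending the top cell $\sigma$ to the sum of the coherently oriented top cells of $C_\sigma$.

**Example.** Let $n=3$ and $\sigma=123$. The hexagon $P$ is divided into the rectangle $12321$ and the triangles $12131$ and $13121$. The cactus $A$ with word $1231$ and lengths $\frac34,1,1,\frac14$ has $m(A)=(\frac32,\frac74,\frac{11}4)$. This is an interior point of $P$. The copies of $P$ indexed by $123$ and $132$ are glued at this point in $C$, but not in $F$. Dilating and projecting gives $\pi(3m(A))=(\frac98,\frac{15}8,3)$, which lies on the edge $12|3$. The two copies are glued along that edge in $F$.

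## 5. Configuration space

Write a point of $\mathrm{Conf}_n(\mathbb R^2)$ as $(x,z)\in\mathbb R^n\times\mathbb R^n$, where the points $(x_i,z_i)$ are distinct.

**From configurations to $F$.** Let $\delta$ be the minimum of $1$ and all pairwise distances in the configuration, and put $\lambda=n^2/\delta$. Choose an order $\sigma$ in which $z$ is weakly increasing, and set
$$r(x,z)=[\sigma,\pi(\lambda x)].$$
Two choices of $\sigma$ disagree only on pairs with $z_i=z_j$, and such pairs satisfy $|\lambda x_i-\lambda x_j|\ge n$. So $r$ is well defined by (3). It is continuous on each of the $n!$ closed sets on which a given $\sigma$ is allowed, and is therefore continuous. Recording horizontal positions together with the order of the heights is also the idea behind Budney's overlapping intervals, used in [KoZ].

**From cacti to configurations.** Let $\varphi(s)=\max(0,1-|s|)$. For $A\in C_\sigma$, set
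$$e(A)=(y,\zeta),\qquad y=m(A),\qquad \zeta_j=\sum_{i<_\sigma j}\varphi(y_i-y_j).$$
By (1), incomparable pairs contribute zero. So $e$ is independent of $\sigma$ and is continuous. The function $\varphi$ is nonnegative and $1$-Lipschitz. Comparing the sums term by term gives
$$\zeta_j-\zeta_i\ \ge\ 1-(n-1)|y_i-y_j|\ >\ 0\qquad\text{if } i<_\sigma j\text{ and }|y_i-y_j|<\tfrac1n.\tag{5}$$
In particular, the points $(y_i,\zeta_i)$ are distinct.

**Theorem 6.** *The maps*
$$F\xrightarrow{\ q\ }C\xrightarrow{\ e\ }\mathrm{Conf}_n(\mathbb R^2)\xrightarrow{\ r\ }F$$
*are $S_n$-equivariant homotopy equivalences. Each is homotopy inverse to the composite of the other two.*

*Proof.* We have $req[\sigma,y]=[\nu,\pi(\lambda y)]$, where $\nu$ sorts $\zeta$ and $\lambda\ge n^2$ depends continuously on $[\sigma,y]$. If $|\lambda y_i-\lambda y_j|<n$, then $|y_i-y_j|<1/n$, so $\sigma$ and $\nu$ agree on $i,j$ by (5). By (3),
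$$req[\sigma,y]=[\sigma,H_\lambda(y)].$$
Moving $\lambda$ linearly to $1$ gives $req\simeq\mathrm{id}_F$.

Next let $eqr(x,z)=(y,\zeta)$. Here $y=\pi(\lambda x)$, and $\zeta$ is computed from an order $\sigma$ that sorts $z$. Closing gaps preserves differences of centres within a component and preserves the order of the components. By Lemma 4, $y_j-y_i$ therefore has the same sign as $x_j-x_i$.

Consider the straight segment from $(x,z)$ to $(y,\zeta)$, and let $i<_\sigma j$. If $x_i\ne x_j$, the horizontal coordinates of points $i$ and $j$ stay distinct along the segment. If $x_i=x_j$, then $z_i<z_j$ and $y_i=y_j$. In this case (5) gives $\zeta_i<\zeta_j$, so the vertical coordinates stay distinct. The segment thus lies in $\mathrm{Conf}_n(\mathbb R^2)$, and $eqr\simeq\mathrm{id}$.

So $r$ and $eq$ are homotopy inverses, and all the maps and homotopies are equivariant. Since $q$ is an equivariant homotopy equivalence by Theorem 1, the remaining assertions follow. ∎

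Since $Cact(n)=C\times\mathbb R_{>0}^n$, this also gives an explicit homotopy equivalence between the space of all spineless cacti and $\mathrm{Conf}_n(\mathbb R^2)$.
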